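\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\tM}{\widetilde M}
\newcommand{\db}{\bar\partial}

\title[Ball bundles with a holomorphic section]{Weighted $L^2$ holomorphic functions on ball bundles with a holomorphic section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=\tM/\Gamma$ be a compact K\"ahler manifold of dimension $n$, let $\imath\colon\tM\to\B^N$ be a holomorphic map equivariant under a representation $\rho$, and let $\Omega=M\times_\rho\B^N$. For totally geodesic embeddings $\imath$, Lee and Seo extended symmetric differentials to a dense space of weighted $L^2$ holomorphic functions on $\Omega$. We prove such a theorem for every $\imath$ with discrete fibers, without assuming that $\rho$ is discrete. The range of weights is $\alpha>\tau-N-2$, where $\tau$ is a nef threshold of $M$, and this range is optimal. Among immersions, the totally geodesic ones are characterized by $A^2_\alpha(\Omega)\neq\C$ for all $\alpha>n-N-1$. For an arbitrary embedding, the closure of $\bigcap_{\alpha>-1}A^2_\alpha(\Omega)$ has finite codimension in $\OO(\Omega)$, and this codimension can be positive.
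\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a connected compact K\"ahler manifold of dimension $n\geq1$, and $\tM\to M$ is a connected Galois covering with group $\Gamma$. We fix a homomorphism $\rho\colon\Gamma\to\mathrm{Aut}(\B^N)$ and a $\rho$-equivariant holomorphic map $\imath\colon\tM\to\B^N$. The graph of $\imath$ descends to a holomorphic section $\Delta$ of the ball bundle
\[
\Omega:=M\times_\rho\B^N=(\tM\times\B^N)/\Gamma .
\]
The bundle $\imath^*T_{\B^N}$ descends to a vector bundle $E$ on $M$. If $f\in\OO(\Omega)$ vanishes to order at least $m$ along $\Delta$, its terms of degree $m$ form a holomorphic section of $S^mE^*$, its \emph{leading term} of degree $m$. Let $V_m\subset H^0(M,S^mE^*)$ be the space of sections obtained in this way. The weighted Bergman spaces $A^2_\alpha(\Omega)$, $\alpha\in\mathbb R$, are recalled in Section~\ref{prelim}. They increase with $\alpha$, and $A^2_{-1}(\Omega)$ is the Hardy space. Put
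\[
\ell:=\frac{c_1(E^*)}{N+1},\qquad
\tau:=\inf\{t>0:\ t\ell-c_1(K_M)\text{ is a K\"ahler class}\}\in[0,\infty].
\]

The main result is the following.

\begin{theorem}\label{main}
Suppose that $\tau<\infty$. Then $V_m=H^0(M,S^mE^*)$ for all $m>\tau-1$, and there is an injective linear map
\[
\Phi\colon\bigoplus_{m=0}^\infty V_m\longrightarrow\bigcap_{\alpha>\tau-N-2}A^2_\alpha(\Omega)
\]
such that $\Phi(\psi)$ has leading term $\psi$ for each $\psi\in V_m$, and whose image is dense in $\OO(\Omega)$ for the compact open topology. If $\imath$ has discrete fibers, then $\tau<\infty$ and the image of $\Phi$ has infinite dimension.
\end{theorem}

The finitely many remaining spaces $V_m$ are described in Proposition~\ref{jets}. They can be proper subspaces (Remark~\ref{obstructed}).

Lee and Seo \cite[Theorem 1.1]{LS2} treated totally geodesic isometric embeddings, for which they showed that $V_m=H^0(M,S^mE^*)$ for all $m$. In that case $\tau=n+1$, and our range is $\alpha>n-N-1$, exactly the range in which their series converge. Theorem~\ref{main} applies to all embeddings and immersions, to branched maps, and to representations with non-discrete image. For example, if $\imath$ is an immersion, then $(N+1)\ell-c_1(K_M)$ is the first Chern class of its conormal bundle, and we obtain

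\begin{corollary}
If $\imath$ is an immersion whose conormal bundle has ample determinant, then $A^2_{-1}(\Omega)$ has infinite dimension and is dense in $\OO(\Omega)$. This applies to every smooth compact curve of negative self-intersection in a complex hyperbolic surface.
\end{corollary}

The next theorem shows that the range of weights cannot be improved, and that the range found in \cite{LS2} characterizes their hypothesis.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item If $d\imath$ has generic rank $r\geq1$, then $A^2_\alpha(\Omega)=\C$ for $\alpha\leq r-N-1$.
\item An immersion $\imath$ is totally geodesic if and only if $A^2_\alpha(\Omega)\neq\C$ for every $\alpha>n-N-1$.
\item For all $1\leq n\leq N$ there are examples with discrete fibers and arbitrarily large $\tau$ in which $A^2_{\tau-N-2}(\Omega)$ is not dense in $\OO(\Omega)$.
\end{enumerate}
\end{theorem}

One may ask whether the conclusions of \cite[Theorem 1.1]{LS2} hold unchanged for every embedding, that is, with all weights $\alpha>-1$, and with $\alpha=-1$ when $n<N$. The first conclusion holds up to a finite dimensional defect, which can be nonzero. The second fails.

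\begin{theorem}\label{embedding}
Suppose that $\Gamma$ is torsion-free and that $\imath$ is a proper embedding, so that $M$ is a submanifold of $\Sigma:=\B^N/\rho(\Gamma)$.
\begin{enumerate}
\item Let $\alpha>-N-1$. If some nonzero $g\in\OO(\tM)$ satisfies
\[
\int_{\tM}|g|^2(1-|\imath|^2)^{N+1+\alpha}\,dV_M<\infty,
\]
then $\dim A^2_\alpha(\Omega)=\infty$. Otherwise $A^2_\alpha(\Omega)=\C$.
\item There is a linear space $\PP\subset\bigcap_{\alpha>-1}\bigcap_{p<\infty}A^p_\alpha(\Omega)$ whose closure has finite codimension in $\OO(\Omega)$. For large $m$, every element of $H^0(M,S^mE^*)$ is the leading term of a function in $\PP$. Moreover $\PP\subset A^2_\alpha(\Omega)$ whenever $\sum_\gamma(1-|\rho(\gamma)0|^2)^{N+1+\alpha}<\infty$.
\item For every $\alpha_0$ there is such an embedding, with $n=1$ and $N=2$, for which $A^2_{-1}(\Omega)=\C$ and $A^2_{\alpha_0}(\Omega)$ is not dense in $\OO(\Omega)$.
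\end{enumerate}
\end{theorem}

These results bear on \cite[Question 1.3]{LS2}, which asks for nonconstant weighted $L^p$ holomorphic functions on ball bundles over compact K\"ahler manifolds. We obtain such functions for $p=2$ whenever $\imath$ is generically immersive (Remark~\ref{big}). We do not prove density when $\tau=\infty$, and we do not treat bundles without a holomorphic section. For pseudoconvexity and Steinness of general ball bundles, see \cite{DO,Seo,Ta}.

The extension of differentials by a recursive system of $\db$-equations is due to Adachi \cite{Ad}. He treated the case $n=N=1$, $\imath=\mathrm{id}$, and showed that the Hardy space is then trivial. Lee and Seo carried the construction over to compact ball quotients \cite{LS1}, to totally geodesic embeddings \cite{LS2}, and to finite volume \cite{LS3}, and they found an integral formula for it \cite{LS4}. The Poincar\'e series in Section~\ref{sec:emb} are variants of those of Ohsawa and Lee--Seo; see \cite{Ad,LS1,LS2}.

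The proofs in \cite{Ad,LS1,LS2} solve the equations one at a time and use that each solution is an eigensection of the Laplacian. This is not available for a general $\imath$. We instead treat the whole system as one $\db$-equation in a Hilbert bundle, and choose the metric of that bundle so that its curvature can be computed and is positive. Curvature of bundles of Bergman spaces has been studied by Berndtsson \cite{Be} and Demailly \cite{De2}. Curvature alone gives the range $\alpha>\tau-N-1$. The last unit comes from an operator valued version of the twisted estimates of \cite{DF,OT,BC}. Approximation by a change of weights goes back to H\"ormander \cite{Ho}.

\section{Raising operators for equivariant maps}

\subsection{Raising and lowering operators}

Let $\phi(z)=-\log(1-|z|^2)$, and give $\B^N$ the metric with K\"ahler form $\sqrt{-1}\partial\db\phi$. Its pull-back by $\imath$ descends to a form $\omega\geq0$ on $M$ with $[\omega]=2\pi\ell$. In particular $t\ell-c_1(K_M)$ is K\"ahler for every $t>\tau$. Fix a K\"ahler form $\kappa\geq\omega$ on $M$, with volume form $dV_M$. Indices $j,k$ refer to normal coordinates $\zeta$ for $\kappa$ at a point, and $\nabla$ is the Chern connection.

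We regard elements of $S^mE^*$ as homogeneous polynomials in $v\in E$. We use the inner product for which, in unitary coordinates, the monomials are orthogonal and $|v^I|^2=I!$. It is $m!$ times the one in \cite{LS2}, and it makes $\partial/\partial v_l$ the adjoint of multiplication by $v_l$. If $(c_{jl})_l$ are the unitary coordinates of $d\imath(\partial/\partial\zeta_j)$, put
\[
A_j=\sum_lc_{jl}\frac{\partial}{\partial v_l},\qquad
A_j^*=\sum_l\bar c_{jl}v_l,\qquad
\theta=\sum_kA_k^*\,d\bar\zeta_k .
\]
Multiplication by $\theta$ is the raising operator $\mathcal R_G$ of \cite{LS2}. In the holomorphic trivialization $\imath^*T_{\B^N}=\tM\times\C^N$ we have
\begin{equation}\label{theta}
\theta=\db_\zeta\bigl(\partial\phi_{\imath(\zeta)}(v)\bigr).
\end{equation}
Hence $\db\theta=0$, and the operator $D'':=\db+\theta\wedge$ satisfies $(D'')^2=0$.

\begin{lemma}\label{algebra}
We have $[A_j,A_k^*]=\omega_{j\bar k}$ and $\nabla_{\bar k}A_j=0$. On $S^mE^*$,
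\begin{equation}\label{curv}
[\nabla_j,\nabla_{\bar k}]=m\,\omega_{j\bar k}+A_k^*A_j .
\end{equation}
For $u,a_1,\dots,a_n\in S^mE^*$,
\begin{equation}\label{bounds}
\Bigl|\sum_jA_ja_j\Bigr|^2\leq(m+N-1)\sum_{j,k}\omega_{j\bar k}\langle a_j,a_k\rangle,
\qquad|\theta u|^2\leq(m+N)|u|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first two identities hold because $\omega_{j\bar k}=\sum_lc_{jl}\bar c_{kl}$ and $d\imath$ is holomorphic. At $0\in\B^N$, the curvature of $T_{\B^N}$ in the directions $(a,\bar b)$ is $v\mapsto-\delta_{ab}v-v_b\,\partial/\partial z_a$. It acts on polynomials of degree $m$ by $m\delta_{ab}+v_b\,\partial/\partial v_a$, which gives \eqref{curv}.

If $P$ has degree $m-1$, then $\sum_l|v_lP|^2=(m+N-1)|P|^2$. Taking adjoints gives $|\sum_l\partial y_l/\partial v_l|^2\leq(m+N-1)\sum_l|y_l|^2$ for $y_l$ of degree $m$. With $y_l=\sum_jc_{jl}a_j$ this is the first inequality. The second follows from it by taking adjoints, since $\omega\leq\kappa$.
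\end{proof}

\subsection{A twisted Bochner inequality over $M$}

Fix $\mu>0$ and a Hermitian holomorphic line bundle $F$ with
\begin{equation}\label{positive}
\sqrt{-1}\Theta(F)+\mathrm{Ric}(\kappa)+\mu\omega\geq2\epsilon\kappa
\end{equation}
for some $\epsilon>0$. If $\mu>\tau$, the $\partial\db$-lemma allows us to take for $F$ the trivial bundle with a suitable metric. This changes all $L^2$ norms by factors bounded independently of $m$.

Let $m_0=\lfloor\mu\rfloor+1$. Choose a nonzero finite positive measure $\sigma$ on $[0,\infty)$. Choose also a nondecreasing sequence $(\vartheta_m)_{m\geq m_0}$ in $(0,1]$ such that $(m+N)(m-\mu)(1-\vartheta_m)$ is nondecreasing. For $m\geq m_0$ put
\[
q_m=(m-\mu)\vartheta_m,\quad
\beta_m=\prod_{i=m_0}^{m-1}q_i,\quad
\eta_m=\int\frac{d\sigma(t)}{m+N+t},\quad
W_m=\frac{\beta_m}{\eta_m}.
\]
We call such a sequence $W$ \emph{admissible}. Note that
\begin{equation}\label{slow}
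0<q_m\leq m,\qquad0\leq\eta_m-\eta_{m+1}\leq\frac{\eta_{m+1}}{m+N},\qquad W_{m+1}\leq2mW_m .
\end{equation}
We consider sequences $u=(u_m)_{m\geq m_0}$ of forms with values in $S^mE^*\otimes F$, and write $\|u\|_W^2=\sum W_m\|u_m\|^2$. A sequence is \emph{finite} if it has finitely many nonzero terms.

\begin{proposition}\label{solve}
Let $W$ be admissible, and let $g$ be a finite sequence of smooth $(0,1)$-forms with $D''g=0$. There is a sequence $u$ of smooth sections with
\[
D''u=g,\qquad\|u\|_W^2\leq(\epsilon^{-1}+\epsilon^{-2})\|g\|_W^2 .
\]
\end{proposition}

\begin{proof}
In this proof, norms and inner products of sequences are taken with the weights $\beta_m$, and $\eta$ is the operator which multiplies the $m$-th term by $\eta_m$. Set $q_{m_0-1}=0$ and
\[
(D_{\bar k}u)_m=\nabla_{\bar k}u_m+A_k^*u_{m-1},\qquad
(D_ju)_m=\nabla_ju_m-q_mA_ju_{m+1}.
\]
Then $-D_j$ is the formal adjoint of $D_{\bar j}$.

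\emph{Step 1: curvature.}
Let $x_m=m-\mu-q_m$. By Lemma~\ref{algebra}, the curvature $[D_j,D_{\bar k}]$ preserves degrees. Apart from the contribution of $F$, it is given in degree $m$ by
\begin{align*}
R_{j\bar k}&=m\omega_{j\bar k}+A_k^*A_j-q_mA_jA_k^*+q_{m-1}A_k^*A_j\\
&=\mu\omega_{j\bar k}+x_m\omega_{j\bar k}+(x_m-x_{m-1})A_k^*A_j .
\end{align*}
Let $G_j=[D_j,\eta]$, so that $G_k^*=[D_{\bar k},\eta]$. Put $p_m=q_m(\eta_m-\eta_{m+1})$ and $p_{m_0-1}=0$. Then $(G_ju)_m=p_mA_ju_{m+1}$, and in degree $m$
\[
-[D_{\bar k},G_j]=p_m\omega_{j\bar k}+(p_m-p_{m-1})A_k^*A_j .
\]

By \eqref{bounds}, the Hermitian form
\[
y_m\sum\omega_{j\bar k}\langle a_j,a_k\rangle+(y_m-y_{m-1})\Bigl|\sum A_ja_j\Bigr|^2
\]
is nonnegative in degree $m$ if $y_m\geq0$ and $(m+N)y_m\geq(m+N-1)y_{m-1}$. These conditions hold for $y=x$ and all $m\geq m_0$, by the choice of $\vartheta$ and because $x_{m_0-1}\leq0$. They also hold for $y=p$, because in
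\[
(m+N)p_m=\vartheta_m\int\frac{m+N}{m+N+t}\cdot\frac{m-\mu}{m+N+t+1}\,d\sigma(t)
\]
each factor is positive and nondecreasing in $m\geq m_0$. Thus $B_{j\bar k}:=\eta R_{j\bar k}-[D_{\bar k},G_j]$ satisfies
\begin{equation}\label{nakano}
\sum(B_{j\bar k}a_j,a_k)\geq\mu\sum(\eta\,\omega_{j\bar k}a_j,a_k).
\end{equation}

\emph{Step 2: the a priori inequality.}
Let $a=\sum a_jd\bar\zeta_j$ be finite and smooth, and put $b=\sum D_ja_j=-(D'')^*a$. Integration by parts gives
\[
\|\eta^{1/2}D''a\|^2=\sum\|\eta^{1/2}D_{\bar k}a_j\|^2+\sum(D_j\eta D_{\bar k}a_j,a_k).
\]
We insert the identity
\[
D_j\eta D_{\bar k}=D_{\bar k}\eta D_j+D_{\bar k}G_j-G_k^*D_j+\eta[D_j,D_{\bar k}]-[D_{\bar k},G_j].
\]
As in the usual Bochner formula, the commutator applied to $a_j$ and summed over $j$ contributes $R_{j\bar k}+\Theta(F)_{j\bar k}+\mathrm{Ric}_{j\bar k}$. By \eqref{positive} and \eqref{nakano},
\[
2\epsilon\|\eta^{1/2}a\|^2\leq\|\eta^{1/2}D''a\|^2+\|\eta^{1/2}b\|^2+2\,\mathrm{Re}\Bigl(\sum G_ja_j,b\Bigr).
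\]
By \eqref{slow} we have $q_m(\eta_m-\eta_{m+1})^2(m+N)\leq\eta_m\eta_{m+1}$. Together with \eqref{bounds}, this gives $\|\eta^{-1/2}\sum G_ja_j\|\leq\|\eta^{1/2}a\|$. Hence
\begin{equation}\label{apriori}
\epsilon\|\eta^{1/2}a\|^2\leq\|\eta^{1/2}D''a\|^2+(1+\epsilon^{-1})\|\eta^{1/2}(D'')^*a\|^2 .
\end{equation}

\emph{Step 3: existence.}
Take the maximal closed extension of $D''$ for the weights $\beta$. Let $\chi_K$ multiply the $m$-th term by $\chi(m/K)$, where $\chi=1$ on $[0,1]$, $\chi(t)=2-t$ on $[1,2]$, and $\chi=0$ on $[2,\infty)$. By \eqref{bounds} and \eqref{slow}, the operators $[D'',\chi_K]$ are uniformly bounded. They involve only degrees $m\geq K$, so they and their adjoints tend strongly to $0$. Thus finite sequences are dense in $\mathrm{Dom}\,D''\cap\mathrm{Dom}\,(D'')^*$ for the graph norm. The terms of a finite sequence in this domain have first derivatives in $L^2$, by ellipticity of $\db+\db^*$, and so can be approximated by smooth forms. Since $\eta$ is bounded, \eqref{apriori} holds on the whole domain.

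For finite smooth $a$, let $a'$ be its orthogonal projection to $\ker D''$. Then $(D'')^*a'=(D'')^*a$, and therefore
\[
|(a,g)|^2=|(a',g)|^2\leq(\epsilon^{-1}+\epsilon^{-2})\|g\|_W^2\,\|\eta^{1/2}(D'')^*a\|^2 .
\]
The Hahn--Banach theorem gives a weak solution $u$ with the required bound. Its terms are smooth by induction, since $\db u_m=g_m-\theta u_{m-1}$.
\end{proof}

\section{Construction of holomorphic functions}

\subsection{Preliminaries}\label{prelim}

We write $z=\imath(\zeta)$ and $\gamma w=\rho(\gamma)w$. Let $d\nu$ be the invariant measure on $\B^N$, and let
\[
\delta(z,w)=\frac{(1-|z|^2)(1-|w|^2)}{|1-\langle w,z\rangle|^2}.
\]
The function $\delta$ is invariant under the diagonal action of $\mathrm{Aut}(\B^N)$. For $\alpha>-1$, the space $A^p_\alpha(\Omega)$ consists of the $f\in\OO(\Omega)$ with $\int_\Omega|f|^p\delta^{N+1+\alpha}dV_Md\nu<\infty$.

For $v$ in the unit ball of $T_z\B^N$, put $e_z(v)=T(dT_0^{-1}v)$, where $T$ is an automorphism with $T(0)=z$. This does not depend on $T$, since the isotropy group of $0$ is linear. The standard involution exchanging $0$ and $z$ gives
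\begin{equation}\label{exp}
w=e_z(v)=z+\frac{v}{1+\partial\phi_z(v)},\qquad
v=\frac{1-|z|^2}{1-\langle w,z\rangle}(w-z),
\end{equation}
and $\delta(z,w)=1-|v|^2$. Every $f\in\OO(\Omega)$ has an expansion
\[
f(\zeta,e_z(v))=\sum_{m\geq0}\varphi_m(\zeta;v),\qquad\varphi_m\in C^\infty(M,S^mE^*).
\]
The $\varphi_m$ are the associated differentials of \cite{LS2}. The function $\varphi_0=f|_\Delta$ is constant, and the first nonzero $\varphi_m$ is the leading term of $f$. We set $u_0=0$ and, for $m\geq1$,
\[
u_m=\frac{\varphi_m}{(m-1)!},\qquad b_m=(m-1)!\,\|u_m\|^2,\qquad
S_\lambda(f)=\sum_{m\geq1}m^{-\lambda}b_m .
\]

Write $(s)_m=s(s+1)\cdots(s+m-1)$, so that $(s)_m\asymp m^s(m-1)!$ for $s>0$. For $s>N$ and homogeneous polynomials $P_m$ of degree $m$, one has
\begin{equation}\label{moments}
\int_{|v|<1}\Bigl|\sum P_m(v)\Bigr|^2(1-|v|^2)^s\,d\nu=C_s\sum\frac{|P_m|^2}{(s)_m}.
\end{equation}
Therefore, for $\lambda>N$,
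\[
\HH_\lambda:=\{f\in\OO(\Omega):S_\lambda(f)<\infty\}=A^2_\alpha(\Omega),\qquad\lambda=N+1+\alpha .
\]
We use this as the definition of $A^2_\alpha(\Omega)$ for all real $\alpha$. For $\lambda>0$ it agrees with the definition by series in \cite{LS2}. We put $\|f\|_\lambda^2=|\varphi_0|^2+S_\lambda(f)$.

The recursion in the next lemma is that of \cite{Ad,LS1,LS2}.

\begin{lemma}\label{recursion}
The map $f\mapsto(\varphi_0,(u_m)_{m\geq1})$ identifies $\OO(\Omega)$ with the space of pairs consisting of a constant and a sequence of smooth sections such that
\begin{equation}\label{rec}
\db u_m+\theta u_{m-1}=0\qquad(m\geq1)
\end{equation}
and $\sum r^{2m}b_m<\infty$ for all $0<r<1$. The norms $(|\varphi_0|^2+\sum r^{2m}b_m)^{1/2}$ define the compact open topology.
\end{lemma}

\begin{proof}
Let $f$ be smooth, and holomorphic in $w$, and put $\tilde f(\zeta,v)=f(\zeta,e_z(v))$. By \eqref{theta} and \eqref{exp},
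\[
\db_\zeta e_z(v)=-\frac{\theta\,v}{(1+\partial\phi_z(v))^2}=-\theta\,(v\cdot\partial_v)e_z(v).
\]
Hence $\db_\zeta f=\db_\zeta\tilde f+\theta\,(v\cdot\partial_v)\tilde f$. For holomorphic $f$ we get $\db\varphi_m+(m-1)\theta\varphi_{m-1}=0$, which is \eqref{rec}.

Integration in the fibers shows that the stated norms define the topology of $L^2$ convergence on the sets $\{|v|<r\}$. Conversely, given a sequence as in the statement, the partial sums $f_K$ converge in $L^2_{\rm loc}(\Omega)$, and $\db f_K=K\theta\varphi_K\to0$ in $L^2_{\rm loc}(\Omega)$. So the limit is holomorphic.
\end{proof}

In particular, $\HH_\lambda$ is a Hilbert space which is continuously included in $\OO(\Omega)$.

\subsection{Extension of jets}

From here to the proof of Theorem~\ref{main} we assume that $\tau<\infty$.

\begin{proposition}\label{jets}
Let $K\geq1$ be an integer with $K>\tau-1$. Any smooth sections $u_1,\dots,u_K$ satisfying \eqref{rec} for $m\leq K$ are the first terms of the sequence of some $f\in\OO(\Omega)$.

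Consequently $V_m=H^0(M,S^mE^*)$ for $m>\tau-1$. For $1\leq m\leq\tau-1$, a holomorphic section $\psi$ lies in $V_m$ if and only if the finite system
\[
u_m=\psi,\qquad\db u_i=-\theta u_{i-1}\quad(m<i\leq\tau)
\]
has a solution.
\end{proposition}

\begin{proof}
Choose $\mu$ with $\max(\tau,K)<\mu<K+1$, so that $m_0=K+1$. The form $g=D''(u_1+\dots+u_K)=\theta u_K$ is $D''$-closed and has degree $m_0$. Apply Proposition~\ref{solve} with $\vartheta=1$ and with $\sigma$ the unit mass at $0$. Then $W_m\asymp m^{1-\mu}(m-1)!$. If $D''u'=g$ is the resulting solution, the sequence $u_1+\dots+u_K-u'$ defines an element of $\HH_{\mu-1}$ by Lemma~\ref{recursion}.
\end{proof}

\subsection{Approximation}

\begin{lemma}\label{approx}
Fix $\mu>\tau$. Let $W^{(R)}$ be admissible sequences which decrease termwise to a positive sequence $W$ as $R\to\infty$. Let $u$ solve \eqref{rec}, with $\|u\|_W<\infty$. Then $u$ is a limit, for $\|\cdot\|_W$, of solutions of \eqref{rec} which agree with $u$ in degrees below $m_0$ and have finite $W^{(R)}$-norm for some $R$.
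\end{lemma}

\begin{proof}
For $K\geq m_0$ put $g=D''(\chi_Ku)$. This is a finite $D''$-closed sequence, and
\[
g_{m+1}=\bigl(\chi(m/K)-\chi((m+1)/K)\bigr)\theta u_m .
\]
The last inequality in \eqref{slow} passes to $W$. With \eqref{bounds} it gives
\[
\|g\|_W^2\lesssim\sum_{m\geq K}W_m\|u_m\|^2,
\]
which tends to $0$ as $K\to\infty$. Since $g$ is finite, we can choose $R$ with $\|g\|_{W^{(R)}}\leq2\|g\|_W$. Proposition~\ref{solve} gives $u'$ with $D''u'=g$ and
\[
\|u'\|_W\leq\|u'\|_{W^{(R)}}\leq C\|g\|_W,
\]
where $C$ does not depend on $K$ or $R$. The sequences $\chi_Ku-u'$ are the required approximations.
\end{proof}

\begin{proposition}\label{dense}
The space $\mathcal A=\bigcap_{\lambda>\tau-1}\HH_\lambda$ is dense in $\OO(\Omega)$.
\end{proposition}

\begin{proof}
Fix $\mu>\tau$. We apply Lemma~\ref{approx} to two families of weights.

First let $0<r<1$, let $\sigma$ be the unit mass at $0$, and put
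\[
\vartheta_m^{(R)}=\max\Bigl\{r^2,\ 1-\frac{R}{(m+N)(m-\mu)}\Bigr\}.
\]
The weights $W^{(R)}$ are admissible. Since $\prod_m\vartheta_m^{(R)}>0$, we have $W_m^{(R)}\asymp m^{1-\mu}(m-1)!$ for each $R$. The limit satisfies $W_m\asymp r^{2m}m^{1-\mu}(m-1)!$. As $r$ is arbitrary, $\HH_{\mu-1}$ is dense in $\OO(\Omega)$.

Next let $0<s<1$, let $\vartheta=1$, and let $d\sigma^{(R)}=t^{-s}dt$ on $(0,R)$. Again $W_m^{(R)}\asymp m^{1-\mu}(m-1)!$. As $R\to\infty$, $\eta_m^{(R)}$ increases to a constant multiple of $(m+N)^{-s}$, so $W_m\asymp m^{s-\mu}(m-1)!$. Hence $\HH_\lambda$ is dense in the Hilbert space $\HH_{\lambda'}$ whenever $\tau-1<\lambda<\lambda'<\lambda+1$.

Finally choose $\tau>\lambda_1>\lambda_2>\cdots$ tending to $\tau-1$. Given $f_1\in\HH_{\lambda_1}$ and $c>0$, choose successively $f_{i+1}\in\HH_{\lambda_{i+1}}$ with $\|f_{i+1}-f_i\|_{\lambda_i}<2^{-i}c$. For each $i$, a tail of this sequence converges in $\HH_{\lambda_i}$. The limit $f$ lies in $\mathcal A$, and $\|f-f_1\|_{\lambda_1}\leq c$.
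\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion is in Proposition~\ref{jets}. Taking the $m$-jet along $\Delta$ is a continuous map from $\OO(\Omega)$ onto a space of dimension $\sum_{i\leq m}\dim V_i<\infty$. By Proposition~\ref{dense}, its restriction to $\mathcal A$ is also onto. So every $\psi\in V_m$ is the leading term of an element of $\mathcal A$.

Choose $h_1,h_2,\ldots\in\mathcal A$ dense in $\OO(\Omega)$, and let $\Phi$ be the identity on $V_0=\C$. Suppose that $\Phi$ is defined on $V_0\oplus\dots\oplus V_K$, with the right leading terms, and that its image contains $h_1,\dots,h_{i-1}$. Subtracting an element of this image from $h_i$, we obtain a function $h$ vanishing to order greater than $K$. If $h=0$, extend $\Phi$ to $V_{K+1}$ by lifting a basis to $\mathcal A$. Otherwise $h$ has a nonzero leading term $\psi\in V_m$ with $m>K$. We then extend $\Phi$ to $V_{K+1},\dots,V_m$ by lifting bases in such a way that $\Phi(\psi)=h$. The resulting map has dense image, and it is injective because it preserves leading terms.

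Suppose now that $\imath$ has discrete fibers. Then $\int_Z\omega^{\dim Z}>0$ for every irreducible subvariety $Z\subset M$. A nef class with this property on a compact K\"ahler manifold is K\"ahler \cite{DP}. Hence $\ell$ is K\"ahler and $\tau<\infty$. By \eqref{curv}, a conformal change of metric makes $E^*$ Griffiths positive. So $E^*$ is ample, and $V_m\neq0$ for all large $m$.
\end{proof}

\begin{remark}\label{big}
Suppose only that $d\imath$ has rank $n$ somewhere. By \eqref{curv}, the bundle $\det E^*$ and the bundle $\OO(1)$ on the space of lines in $E$ are semipositive, and positive somewhere. So both are big, and $M$ is projective. By Kodaira's lemma there are an effective divisor $Z$ and $\mu>0$ such that \eqref{positive} holds for a metric on $F=\OO(-Z)$. The same lemma gives $H^0(M,S^mE^*\otimes F)\neq0$ for arbitrarily large $m$. The extension and approximation arguments apply unchanged to $F$-valued sequences. Using $F\subset\OO$, we obtain $\dim\HH_{\mu-1}=\infty$.
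\end{remark}

\section{Optimality of the weights}

\subsection{A lower bound for the growth}

\begin{lemma}\label{monotone}
Let $\NN=\sum_jA_j^*A_j$. Every solution of \eqref{rec} satisfies
\[
m(\NN u_{m+1},u_{m+1})\geq\bigl((\NN+\mathrm{tr}_\kappa\omega)u_m,u_m\bigr).
\]
\end{lemma}

\begin{proof}
Put $s_m=(\NN u_m,u_m)$ and
\[
t_m=\bigl((\NN+\mathrm{tr}_\kappa\omega)u_m,u_m\bigr)=\sum_j\|A_j^*u_m\|^2=\|\db u_{m+1}\|^2 .
\]
Integrating by parts and using \eqref{curv} and \eqref{rec}, we find
\[
\sum_j\|\nabla_ju_m\|^2=t_{m-1}+mt_m-(m-1)s_m,\qquad
\sum_j(\nabla_ju_m,A_ju_{m+1})=t_m .
\]
With $y_m=ms_{m+1}-t_m$, it follows that
\[
0\leq\sum_j\|\nabla_ju_m-mA_ju_{m+1}\|^2=my_m-y_{m-1}.
\]
Since $y_0=0$, all $y_m$ are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
Apply Lemma~\ref{monotone} to the metric $\omega+t\kappa$, multiply by $t^{r-n}$, and let $t\to0$. The rescaled volume forms tend to a positive multiple of $\omega^r\wedge\kappa^{n-r}$, which is positive almost everywhere. We mark integrals for this measure by a prime. Where $d\imath$ has rank $r$, the trace of $\omega$ tends to $r$, and $\NN$ tends to $\NN'=\sum_{l\leq r}v_l\,\partial/\partial v_l$. Here the first $r$ vectors of the unitary frame span the image of $d\imath$. Both convergences are bounded. So $P_m=(m-1)!\,(\NN'u_m,u_m)'$ satisfies
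\begin{equation}\label{growth}
P_{m+1}-P_m\geq rb_m',\qquad0\leq P_m\leq mb_m' .
\end{equation}
If $f$ is nonconstant, then some $b_m'$ is positive, and so is $P_{m+1}$. Since $P_{m+1}\geq(1+r/m)P_m$, we get $P_m\gtrsim m^r$ for large $m$. Hence $b_m\gtrsim b_m'\gtrsim m^{r-1}$ and $S_r(f)=\infty$.
\end{proof}

\subsection{An invariant differential operator}

From now on $k=N+1$. For $f\in\OO(\tM\times\B^N)$ put
\[
\LL f(\zeta,w)=\frac{d^k}{ds^k}\Big|_{s=0}f\Bigl(\zeta,\frac{w-sz}{1-s}\Bigr).
\]
This function is holomorphic. The operator $\LL$ multiplies the terms of degree $m$ in $w-z$ by $(m)_k$. In particular, its kernel on $\OO(\Omega)$ is $\C$.

For $T\in SU(N,1)$, define $j(T,w)$ by $T(w,1)=j(T,w)(Tw,1)$. In homogeneous coordinates, $\LL$ differentiates along the line $(w,1)-s(z,1)$. Applying $T$ to this line rescales $s$ by $j(T,z)/j(T,w)$. Writing $\LL_z$ for the operator with center $z$, we obtain a form of Bol's classical identity:
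\begin{equation}\label{bol}
\LL_z(h\circ T)(w)=\Bigl(\frac{j(T,z)}{j(T,w)}\Bigr)^k(\LL_{Tz}h)(Tw),\qquad h\in\OO(\B^N).
\end{equation}
Since $1-|Tw|^2=(1-|w|^2)|j(T,w)|^{-2}$, the expression
\[
[f]_\lambda^2:=|\LL f|^2\,\frac{(1-|z|^2)^\lambda(1-|w|^2)^{\lambda+2k}}{|1-\langle w,z\rangle|^{2\lambda+2k}}
\]
is invariantly defined. In particular $[f\circ\gamma]_\lambda=[f]_\lambda\circ\gamma$. Moving $z$ to $0$, we get for $f\in\OO(\Omega)$
\begin{equation}\label{bracket}
[f]_\lambda^2=\Bigl|\sum_m(m)_k\varphi_m(\zeta;v)\Bigr|^2(1-|v|^2)^{\lambda+2k}.
\end{equation}
Thus by \eqref{moments}, locally uniformly in $\lambda>0$,
\begin{equation}\label{equiv}
\int_\Omega[f]_\lambda^2\,dV_Md\nu\asymp S_\lambda(f).
\end{equation}

Let $\BB_\lambda(\tM)$ be the space of $g\in\OO(\tM)$ with $\int|g|^2(1-|z|^2)^\lambda dV_M<\infty$. Define $\BB_\lambda(\B^n)$ in the same way with the invariant measure; it is zero for $\lambda\leq n$. Put $\epsilon_\gamma=1-|\gamma0|^2$. If $U\Subset\tM$, then $1-|z|^2\asymp\epsilon_\gamma$ on $\gamma U$, uniformly in $\gamma$. So the mean value inequality gives
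\begin{equation}\label{pointwise}
|g(\zeta)|^2\lesssim(1-|z|^2)^{-\lambda}\|g\|_{\BB_\lambda}^2 .
\end{equation}

\begin{lemma}\label{unfold}
Suppose that $\imath$ is proper, $\lambda>0$ and $f\in\HH_\lambda$. Then $w\mapsto\LL f(\cdot,w)$ is a holomorphic map from $\B^N$ to $\BB_\lambda(\tM)$.
\end{lemma}

\begin{proof}
Since $\imath$ is proper, $\Gamma$ acts properly discontinuously on $\B^N$. So for $B\Subset\B^N$ the map $\tM\times B\to\Omega$ has bounded multiplicity. On $\tM\times B$ we have $[f]_\lambda^2\asymp|\LL f|^2(1-|z|^2)^\lambda$, and this function is integrable by \eqref{equiv}. The Cauchy estimates in $w$ finish the proof.
\end{proof}

\begin{lemma}\label{division}
Let $U\subset\C^n$ be open and $K\subset U$ compact. Let $\mathcal F$ be a compact family of holomorphic maps $U\to\C^l$, none of which vanishes on a nonempty open set. Then there is $C$ such that
\[
\sup_K|g|^2\leq C\int_U|h|^2|g|^2\qquad(g\in\OO(U),\ h\in\mathcal F).
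\]
In particular, let $0\neq y\in\OO(\tM)$ be such that $|y|^2(1-|z|^2)^d$ is $\Gamma$-invariant. If $g\in\OO(\tM)$ and $yg\in\BB_\lambda(\tM)$, then $g\in\BB_{\lambda-d}(\tM)$.
\end{lemma}

\begin{proof}
Given $x\in K$ and $h\in\mathcal F$, choose a small disc centered at $x$ whose boundary avoids the zeros of $h$. All maps close to $h$ are bounded below on a fixed neighborhood of this circle. The mean value inequality there, and the maximum principle on translates of the disc, give the estimate near $(x,h)$. Compactness gives the first assertion.

For the second, apply the first to $g\circ\gamma$ on finitely many charts whose translates cover $\tM$. Then multiply by $\epsilon_\gamma^{\lambda-d}$ and sum over $\gamma$.
\end{proof}

\subsection{Characterization of totally geodesic immersions}

\begin{lemma}\label{cone}
Suppose that $\imath$ is an immersion and that some point of $\overline{\B^N}$ lies on all the affine tangent spaces of $\imath$. Then $\imath$ is totally geodesic.
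\end{lemma}

\begin{proof}
The intersection $C\subset\mathbb P^N$ of all the projective tangent spaces is a $\rho(\Gamma)$-invariant linear space of dimension at most $n$.

If $C$ does not meet $\B^N$, it meets $\overline{\B^N}$ in a single point $\xi$, which is fixed by $\rho(\Gamma)$. Then $\Gamma$ changes the potential $\log\bigl(|1-\langle z,\xi\rangle|^2/(1-|z|^2)\bigr)$ of $\omega$ by additive constants. So $\omega$ is exact on $M$, contrary to $\int_M\omega^n>0$.

Hence $C$ meets $\B^N$, and we may assume that $C\cap\B^N=\{z''=0\}$ for a splitting $z=(z',z'')$. The function $\log\bigl(|z''|^2/(1-|z|^2)\bigr)$ depends only on the distance to $C\cap\B^N$. It therefore descends to a plurisubharmonic function on $M$, which must be constant. Its Levi form is at least $\omega$ where it is finite, so it is identically $-\infty$. Thus $\imath(\tM)\subset C$, which proves the lemma.
\end{proof}

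\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
If $\imath$ is totally geodesic, then $\tau=n+1$ and Theorem~\ref{main} applies. Suppose that it is not, and take $\kappa=\omega$. Let $n<\lambda\leq n+1$ and $f\in\HH_\lambda$. The constants below do not depend on $\lambda$ or $f$.

Choose unitary frames of $E$ whose first $n$ vectors are tangent. Put $\NN^\perp=\sum_{l>n}v_l\,\partial/\partial v_l$ and
\[
c_m=(m-1)!\,(\NN^\perp u_m,u_m),\qquad T_\lambda=\sum m^{-\lambda-1}c_m .
\]
Lemma~\ref{monotone} says that $P_m=mb_m-c_m$ satisfies $P_{m+1}-P_m\geq nb_m$. Multiply by $m^{-\lambda}$ and sum by parts. The boundary term at infinity tends to $0$ along a subsequence, because $S_\lambda<\infty$. For $m\geq2$ we have $(m-1)^{-\lambda}-m^{-\lambda}\leq\lambda m^{-\lambda-1}+Cm^{-\lambda-2}$. Hence
\begin{equation}\label{upper}
\lambda T_\lambda\leq(\lambda-n)S_\lambda+CS_{\lambda+1}.
\end{equation}

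We now bound $T_\lambda$ from below. On a coordinate ball $U\Subset\tM$ put
\[
h_w=(w-\imath)\wedge\partial_1\imath\wedge\dots\wedge\partial_n\imath,\qquad w\in\overline{\B^N}.
\]
By Lemma~\ref{cone} and analytic continuation, no $h_w$ vanishes on an open set. Let $v^\perp$ be the normal component of $v$. By \eqref{exp}, $|h_w|\asymp|v^\perp|$ on $U\times\B^N$. On the same set, $[f]_\lambda^2\asymp|\LL f|^2(1-|w|^2)^{\lambda+2k}$. Apply Lemma~\ref{division} to $\LL f(\cdot,w)$, integrate in $w$, and sum over finitely many charts. This gives
\[
\int_\Omega[f]_\lambda^2\lesssim\int_\Omega|v^\perp|^2[f]_\lambda^2 .
\]
We have $\sum_{l>n}\|v_l\varphi_m\|^2=((\NN^\perp+N-n)\varphi_m,\varphi_m)$. By \eqref{bracket} and \eqref{moments}, the right side is therefore comparable to $T_\lambda+(N-n)S_{\lambda+1}$. So $S_\lambda\lesssim T_\lambda+S_{\lambda+1}$. Combining this with \eqref{upper}, we find $\lambda_0\in(n,n+1]$ and $C_0$ such that
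\begin{equation}\label{gap}
S_\lambda(f)\leq C_0S_{\lambda+1}(f)\qquad(n<\lambda\leq\lambda_0,\ f\in\HH_\lambda).
\end{equation}

By \eqref{gap}, no nonzero element of $\HH_{\lambda_0}$ vanishes to order greater than $C_0$ along $\Delta$. So $\HH_{\lambda_0}$ has finite dimension. Hence there is $\lambda_1\in(n,\lambda_0]$ with $\HH_\lambda=\HH_{\lambda_1}$ for all $n<\lambda\leq\lambda_1$. For $f\in\HH_{\lambda_1}$, letting $\lambda\to n$ in \eqref{gap} gives $S_n(f)\leq C_0S_{n+1}(f)<\infty$. By part (1), $\HH_{\lambda_1}=\C$.
\end{proof}

\subsection{Branched double coverings}\label{double}

Let $\Gamma\subset SU(n,1)$ be a torsion-free cocompact lattice. Let $L$ be the ample line bundle on $\B^n/\Gamma$ defined by the factor $j$. Sections of $L^d$ are functions with $s(\gamma z)=j(\gamma,z)^ds(z)$, and for them $|s|^2(1-|z|^2)^d$ is invariant. The canonical bundle is $L^{n+1}$.

\begin{proof}[Proof of Theorem~\ref{sharp}(3)]
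For large $d$, choose a section $s$ of $L^{2d}$ with smooth divisor. Put
\[
\tM=\{(z,y)\in\B^n\times\C:y^2=s(z)\},\qquad\gamma(z,y)=(\gamma z,j(\gamma,z)^dy).
\]
Let $\imath(z,y)=(z,0)\in\B^N$, and let $\rho$ come from $SU(n,1)\subset SU(N,1)$. The map $\imath$ is proper with finite fibers. The bundle $K_M$ is the pull-back of $L^{n+1+d}$, so $\tau=n+1+d$.

The involution $y\mapsto-y$ acts on $\Omega$ and preserves $\HH_{\tau-1}$. Let $f\in\HH_{\tau-1}$ be odd. For each $w$ we have $\LL f(\cdot,w)=y\,g(z)$ with $g\in\OO(\B^n)$. Lemmas~\ref{unfold} and~\ref{division} give $g\in\BB_n(\tM)$. Since $\omega^n\lesssim dV_M$, it follows that $g\in\BB_n(\B^n)=0$. Hence $f=0$, and all elements of $\HH_{\tau-1}=A^2_{\tau-N-2}(\Omega)$ are even.

On the other hand, $E^*$ is the pull-back of an ample bundle $E_0^*$ on $\B^n/\Gamma$. For large $m$, multiplying a nonzero section of $S^mE_0^*\otimes L^{-d}$ by $y$ gives a nonzero odd element of $H^0(M,S^mE^*)=V_m$. So $\OO(\Omega)$ contains functions which are not even.
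\end{proof}

\begin{remark}\label{obstructed}
Take $n=N=1$ and $d=2m$ in this example. Then $S^{m+1}E^*\cong K_M$. The section $y$ of $S^mE^*\cong K_M\otimes E$ has the same divisor as $d\imath$. So $\theta y$ is a nonzero constant multiple of $\omega$, and it is not $\db$-exact. Hence $y\notin V_m$.
\end{remark}

\section{Arbitrary embeddings}\label{sec:emb}

In this section we work under the hypotheses of Theorem~\ref{embedding}, and we identify $\tM$ with its image in $\B^N$.

\subsection{Poincar\'e series}

For $h\in\OO(\tM\times\B^N)$ put $\Pi h=\sum_\gamma h\circ\gamma$, when this series converges. With $a=\gamma^{-1}0$ we have $1-|\gamma w|^2=\delta(a,w)$ and
\begin{equation}\label{cross}
\tfrac14|\gamma w-\gamma z|^4\leq|1-\langle\gamma w,\gamma z\rangle|^2=\frac{\delta(a,z)\delta(a,w)}{\delta(z,w)}.
\end{equation}
In particular $|\gamma w-\gamma z|^2\lesssim\epsilon_\gamma$ on compact sets. The orbit of $0$ is uniformly separated, and $\delta(a,w)$ changes by a bounded factor when $a$ moves a bounded distance. Hence
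\begin{equation}\label{orbit}
\sum_\gamma(1-|\gamma w|^2)^k\lesssim\int\delta(a,w)^k\,d\nu(a)=\int(1-|a|^2)^k\,d\nu(a)<\infty,
\end{equation}
uniformly in $w$.

\begin{lemma}\label{poincare}
Let $\lambda>0$ and $g\in\BB_\lambda(\tM)$.
\begin{enumerate}
\item If $h=g(z)(w-z)^I$ with $|I|\geq2\lambda+2k$, then $\Pi h$ converges normally and $\Pi h\in\HH_\lambda$.
\item Suppose that $g(z_0)\neq0$ and $w_0\neq z_0$. There are a polynomial $p$ and a linear form $l$ such that $\Pi\bigl(g(z)p(z)\,l(w-z)^m\bigr)$ does not vanish at $(z_0,w_0)$ for all large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{pointwise} and \eqref{cross}, the terms are $O(\epsilon_\gamma^k)$ on compact sets. Also
\[
[h]_\lambda^2\lesssim|g(z)|^2(1-|z|^2)^\lambda(1-|w|^2)^{2k}.
\]
We have $[\Pi h]_\lambda\leq\sum[h]_\lambda\circ\gamma$. The Cauchy--Schwarz inequality and \eqref{orbit} give
\[
[\Pi h]_\lambda^2\lesssim\sum_\gamma|g(\gamma z)|^2(1-|\gamma z|^2)^\lambda(1-|\gamma w|^2)^k .
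\]
The integral of the right side over $\Omega$ is $\|g\|_{\BB_\lambda}^2\int(1-|w|^2)^kd\nu<\infty$. Now use \eqref{equiv}.

(2) Choose $l$ with $l(w_0-z_0)=1$. Only finitely many $\gamma\neq1$ satisfy $|l(\gamma w_0-\gamma z_0)|>1/2$. Choose $p$ with $p(z_0)=1$ and $p(\gamma z_0)=0$ for these $\gamma$. By dominated convergence, the value of the series at $(z_0,w_0)$ tends to $g(z_0)$ as $m\to\infty$.
\end{proof}

\begin{lemma}\label{OT}
For all large $\lambda$ there is a bounded linear extension operator $\BB_\lambda(\tM)\to\BB_\lambda(\B^N)$.
\end{lemma}

\begin{proof}
We may assume that $c=N-n\geq1$. We use the following case of Ohsawa's extension theorem \cite[Theorem 4]{Oh}; see also \cite[Theorem 2.1]{GZ}. Let $\Psi<0$ be smooth on $\B^N\setminus\tM$, with $\Psi-c\log\mathrm{dist}(\cdot,\tM)^2$ locally bounded on $\B^N$. Suppose that $(\lambda-N-1)\phi+t\Psi$ is plurisubharmonic for $0\leq t\leq2$. Then every $g\in\OO(\tM)$ for which the right side below is finite has a holomorphic extension $G$ with
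\[
\int_{\B^N}|G|^2e^{-\lambda\phi}d\nu\leq C\int_{\tM}|g|^2e^{-\lambda\phi}d\nu[\Psi].
\]
Here $d\nu[\Psi]$ is, up to a constant, the upper limit as $t\to\infty$ of the measures $e^{-\Psi}1_{\{-t-1<\Psi<-t\}}d\nu$. It has locally bounded density on $\tM$.

To find $\Psi$, blow up $M$ in $\Sigma$. Let $Y$ be the exceptional divisor and $s$ the canonical section of $\OO(Y)$. Choose a metric on $\OO(Y)$ with negative curvature along the fibers of $Y\to M$, such that $|s|<1$ and $|s|$ is constant outside a compact set. Its curvature is bounded above by a multiple of the pull-back of the K\"ahler form of $\Sigma$. So the lift $\Psi$ of $c\log|s|^2$ satisfies the hypotheses for large $\lambda$. It is $\Gamma$-invariant, and hence $d\nu[\Psi]\lesssim dV_M$. The extension of minimal norm is the required operator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embedding}(1) and (2)]
If $\BB_\lambda(\tM)=0$, then $\HH_\lambda=\C$ by Lemma~\ref{unfold}. Otherwise Lemma~\ref{poincare} gives nonzero elements of $\HH_\lambda$ which vanish to arbitrarily high order along $\Delta$. This proves (1).

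Fix $\lambda_1>\max(N,\tau-1)$ such that Lemma~\ref{OT} holds for $\lambda_1+k$. Let $\mathcal I\subset\C[z,w]$ be the ideal generated by the $(w-z)^I$ with $|I|\geq2\lambda_1+4k$, and put $\PP=\Pi(\mathcal I)$.

\emph{Growth.} If $\lambda\leq k$ and $\sum\epsilon_\gamma^\lambda<\infty$, then polynomials belong to $\BB_\lambda(\tM)$, and $\PP\subset\HH_\lambda$ by Lemma~\ref{poincare}. The case $\lambda>k$ follows from the case $\lambda=k$. For $h\in\mathcal I$, \eqref{cross} gives
\[
|\Pi h(z,w)|\lesssim\int\Bigl(\frac{\delta(a,z)\delta(a,w)}{\delta(z,w)}\Bigr)^kd\nu(a)\lesssim1+\log\frac1{\delta(z,w)}.
\]
For the last inequality we may take $z=0$ by invariance. The integral is then $\int(1-|a|^2)^{2k}|1-\langle w,a\rangle|^{-2k}d\nu(a)$, which grows logarithmically by \cite[Proposition 1.4.10]{Ru}. So $\PP\subset A^p_\alpha(\Omega)$ for all $p<\infty$ and $\alpha>-1$.

\emph{The closure $\overline\PP$ is an ideal.} Let $f\in\HH_{\lambda_1}$. The mean value inequality gives
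\[
|f|^2\lesssim\delta^{-\lambda_1}\lesssim\bigl((1-|z|^2)(1-|w|^2)\bigr)^{-\lambda_1}.
\]
Apply Lemma~\ref{OT} to $f(\cdot,w)\in\BB_{\lambda_1+k}(\tM)$. We obtain a holomorphic extension $\hat f$ to $\B^N\times\B^N$ with
\[
|\hat f|^2\lesssim\bigl((1-|z|^2)(1-|w|^2)\bigr)^{-\lambda_1-k}.
\]
The dilates $\hat f_r(z,w)=\hat f(rz,rw)$, $r<1$, satisfy the same bound and are uniform limits of polynomials. So $\Pi(h\hat f_r)\in\overline\PP$ for $h\in\mathcal I$. On compact sets the terms of this series are $O(\epsilon_\gamma^k)$, uniformly in $r$. Letting $r\to1$, we get $f\,\Pi h=\Pi(hf)\in\overline\PP$. Since $\HH_{\lambda_1}$ is dense by Theorem~\ref{main}, $\overline\PP$ is an ideal of $\OO(\Omega)$. By Lemma~\ref{poincare}(2), its zero set is $\Delta$.

\emph{Finite codimension.} At $(0,w)$, the Levi form of $-\log\delta$ on a vector $(\xi,\xi')$ is at least $|\xi-\xi'|^2+|w|^2|\xi'|^2$. So the exhaustion $-\log\delta$ of $\Omega$ is strictly plurisubharmonic off $\Delta$, and $\Omega$ is holomorphically convex by Grauert's theorem. Its Remmert reduction is a Stein space with the same algebra of holomorphic functions, and it contracts $\Delta$ to a point. By Cartan's theorem, a closed ideal in the algebra of a Stein space is the space of sections of the coherent ideal sheaf that it generates \cite{GR}. In our case the quotient sheaf is supported at one point. Hence $\overline\PP$ has finite codimension.

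Finally, $\PP$ and $\overline\PP$ have the same jets along $\Delta$. Functions of distinct orders whose leading terms do not occur in $\PP$ are therefore linearly independent modulo $\overline\PP$. So for all but finitely many $m$, every element of $V_m$ occurs in $\PP$.
\end{proof}

\subsection{Curves of high degree}

Let $\Sigma=\B^2/\Gamma$ and $L$ be as in Section~\ref{double}, with $n=2$ there. Take $d\geq4$ so large that $L^d$ is very ample, and let $M=\{s=0\}$ be a smooth curve with $s\in H^0(\Sigma,L^d)$. By the Lefschetz theorem, its inverse image $\tM\subset\B^2$ is connected. For the inclusion $\imath$ we have $\tau=d+3$.

\begin{lemma}\label{unique}
If $\lambda<d$, every $g\in\BB_\lambda(\tM)$ has a unique extension $G\in\BB_\lambda(\B^2)$, and $\|G\|\lesssim\|g\|$.
\end{lemma}

\begin{proof}
If $G\in\BB_\lambda(\B^2)$ vanishes on $\tM$, then Lemma~\ref{division}, applied on $\B^2$, gives $G/s\in\BB_{\lambda-d}(\B^2)=0$. This proves uniqueness.

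Cover $\B^2$ by the translates $U_a$ of finitely many relatively compact coordinate bidiscs, in each of which $\tM$ is empty or an axis. Take a subordinate $\Gamma$-invariant partition of unity $(\chi_a)$. Extend $g$ to $g_a\in\OO(U_a)$ by the coordinate projection, with $g_a=0$ if $U_a$ misses $\tM$. The form
\[
\xi=s^{-1}\db\sum_a\chi_ag_a=\sum_{a,b}\chi_b\,\frac{g_a-g_b}{s}\,\db\chi_a
\]
is smooth and $\db$-closed. There are finitely many overlaps modulo $\Gamma$, so Lemma~\ref{division} gives $\int|\xi|^2e^{-(\lambda-d)\phi}d\nu\lesssim\|g\|^2$.

In dimension two, the curvature operator $[\sqrt{-1}\Theta,\Lambda]$ of the weight $e^{-(\lambda-d)\phi}$ acts on $(0,1)$-forms as multiplication by $d-\lambda>0$. The metric of $\B^2$ is complete. So the $L^2$ existence theorem \cite[Chapter VIII, \S4]{De1} gives $u$ with $\db u=\xi$ and $\int|u|^2e^{-(\lambda-d)\phi}d\nu\lesssim\|g\|^2$. Put $G=\sum\chi_ag_a-su$.
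\end{proof}

\begin{lemma}\label{cohomology}
We have $H^0(\Sigma,S^mT_\Sigma^*\otimes L^{-d})=0$ for $0\leq m<d$. Some element of $V_d$ is not the restriction of an element of $H^0(\Sigma,S^dT_\Sigma^*)$.
\end{lemma}

\begin{proof}
Write $S^m=S^mT_\Sigma^*$ and $Q=T_\Sigma^*\otimes L^{-1}$, and let $e=c_1(L)^2>0$. By \eqref{curv}, $Q$ is Griffiths semipositive. Since $K_\Sigma=L^3$ and $c_1(\Sigma)^2=3c_2(\Sigma)$, we have $c_1(Q)=c_1(L)$ and $c_2(Q)=\chi(\OO_\Sigma)=e$. The tautological class $\xi$ on the projectivization of $Q$ is therefore nef, with $\xi^3=0$ and $\xi^2c_1(L)=e$. A nonzero section of $S^m\otimes L^{-d}=S^mQ\otimes L^{m-d}$ gives
\[
0\leq\xi^2\bigl(m\xi+(m-d)c_1(L)\bigr)=(m-d)e .
\]
This proves the first assertion.

For $m>3$, the bundle $S^m\otimes K_\Sigma^{-1}$ is Nakano positive by \eqref{curv}, so $H^1(\Sigma,S^m)=H^2(\Sigma,S^m)=0$. Hence
\[
H^1(M,S^m)\cong H^2(\Sigma,S^m\otimes L^{-d})\cong H^0(\Sigma,S^mT_\Sigma\otimes L^{d+3})^* .
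\]
By \eqref{curv}, the mean curvature of the last bundle is the scalar $2(d+3)-3m$. It is negative for $m>d$, and then $H^1(M,S^m)=0$ by Bochner's vanishing theorem. Proposition~\ref{jets} now gives $V_d=H^0(M,S^d)$.

The Riemann--Roch theorem, with the Chern classes above, gives $\chi(\Sigma,S^dQ)=(1-d^2)e$. Therefore
\[
\dim V_d\geq\chi(M,S^d)=\chi(\Sigma,S^d)-\chi(\Sigma,S^dQ)=h^0(\Sigma,S^d)+(d^2-1)e,
\]
which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embedding}(3)]
We may assume that $\alpha_0>-1$. Put $\lambda=\alpha_0+3$, and take $d>\lambda$ in the construction above. Since $\BB_2(\B^2)=0$, Lemma~\ref{unique} gives $\BB_2(\tM)=0$. By Lemma~\ref{unfold}, $A^2_{-1}(\Omega)=\HH_2=\C$.

Let $f\in\HH_\lambda$ have a nonzero leading term $\psi\in V_d$. By Lemmas~\ref{unfold} and~\ref{unique}, $\LL f$ extends to a holomorphic function $H$ on $\B^2\times\B^2$ with $H(\cdot,w)\in\BB_\lambda(\B^2)$ for all $w$. By \eqref{bol},
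\[
H(\gamma z,\gamma w)=\Bigl(\frac{j(\gamma,w)}{j(\gamma,z)}\Bigr)^kH(z,w)
\]
for $z\in\tM$. As functions of $z$, both sides belong to $\BB_\lambda(\B^2)$. By uniqueness, the identity holds for all $z\in\B^2$.

The factor in this identity equals $1$ on the diagonal. So the terms of lowest degree $m$ of $H$ in $w-z$ form a nonzero element of $H^0(\Sigma,S^mT_\Sigma^*)$. Over $\tM$, the function $H$ has leading term $(d)_k\psi$, so $m\leq d$. If $m<d$, this section would vanish on $M$, contrary to Lemma~\ref{cohomology}. Hence $m=d$, and $\psi$ extends to $\Sigma$.

If $\HH_\lambda$ were dense, it would realize every $d$-jet of $\OO(\Omega)$ along $\Delta$. Every element of $V_d$ would then extend to $\Sigma$, contrary to Lemma~\ref{cohomology}.
\end{proof}

\end{document}
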